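\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rr}{\mathbb R}
\newcommand{\ee}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sur}{sp}

\title{A Cut Above Average: How Many Graphs Can Share a $k$-Partition?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random partition of a graph into $k$ classes cuts a $1-1/k$ fraction of its $m$ edges in expectation, and a well-chosen partition beats this average by order $\sqrt m$. Suppose that $\ell$ parties each bring their own graph, and one partition must serve them all. K\"uhn and Osthus, generalizing a problem of Bollob\'as and Scott, showed that nobody has to fall more than $\sqrt{2\ell m}$ \emph{below} the average.

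We determine the $\sqrt m$ term for every $k$ and $\ell$, and find a sharp threshold. If $\ell<\binom{k+1}{2}$, all parties can beat the average by $(\frac{k-1}{k}-o(1))\sqrt{m/(2\ell)}$, and this is optimal. We also find the optimal trade-off between large graphs of arbitrarily different sizes. If $\ell\ge\binom{k+1}{2}$, the $\sqrt m$ term is zero.

The proof has parallels with a cut-and-choose protocol that Benad\`e, Procaccia and Tucker-Foltz devised for redistricting. We isolate a small ``battleground'' on which the parties' interests conflict, and there we turn a fair lottery into a single outcome.
\end{abstract}

\section{Introduction}\label{secIntro}

A school must divide its pupils into $k$ classes, separating as many as possible of the pairs who work badly together. Given one list of such pairs, this is the Max $k$-Cut problem, and its extremal behavior is well understood. Every graph with $m$ edges has a $k$-partition that cuts at least
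\[
\Big(1-\frac1k\Big)m+\Big(\frac{k-1}{k}-o(1)\Big)\sqrt{\frac m2}
\]
edges, and cliques show that this is tight. This is due to Edwards~\cite{Edw} for $k=2$; see~\cite{BS02} for general $k$.

Now suppose that each of $\ell$ teachers has a different list. Let $f_{k,\ell}(m)$ be the largest integer such that any $\ell$ graphs with $m$ edges on a common vertex set have a $k$-partition cutting at least $f_{k,\ell}(m)$ edges of each. Bollob\'as and Scott~\cite{BS04} asked for this function for two graphs and two classes. K\"uhn and Osthus~\cite{KO} took up the general problem and proved that
\begin{equation}\label{eqKO}
f_{k,\ell}(m)\ge (1-1/k)\,m-\sqrt{2\ell m}.
\end{equation}
This settles the leading term. It leaves open the next one, including its sign.

\medskip
\noindent\textbf{Our approach.}
A random partition gives every party a $1-1/k$ share \emph{ex ante}. The difficulty is to deliver that share, or more, \emph{ex post}. Benad\`e, Procaccia and Tucker-Foltz~\cite{BPT} overcame a difficulty of this kind in redistricting. Two parties hold different data about the voters, and each must win the number of seats it would expect, rounded down, if a coin toss decided who draws the map. Their protocol identifies a \emph{battleground}, outside of which nothing needs to be contested. One party then divides the battleground into pieces that it values equally, by a continuous cut in the style of Austin~\cite{Aus}, and the other party chooses.

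We borrow their goal and their vocabulary, though none of their theorems. Our battleground is a subspace of bounded dimension, spanned by the dominant eigenvectors of the parties' graphs. The continuous cut resembles a rotation within it. In this linear setting cut-and-choose has a version for more than two parties, which lets us ask:
\begin{quote}
\emph{How many graphs can beat the random $k$-partition at the same time, and by how much?}
\end{quote}

\medskip
\noindent\textbf{Our results.}
In Section~\ref{secModel} we express partitions as assignments of vertices to the corners of a simplex. In Section~\ref{secExist} we prove our main result, Theorem~\ref{thmMain}. Suppose that $\ell<\binom{k+1}{2}$ and that all the graphs are large, and take any nonnegative $\theta_1,\dots,\theta_\ell$ with $\sum_i\theta_i^2\le1$. Then one partition gives each party $i$, asymptotically, a $\theta_i$ fraction of the advantage that the Edwards-type bound above promises it alone.

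In Section~\ref{secBeyond} we show that neither the condition on $\theta$ nor the condition on $\ell$ can be relaxed. We also show that any number of parties can come within $O(m^{1/4}\sqrt{\log m})$ of the average. Together these results give
\[
\lim_{m\to\infty}\frac{f_{k,\ell}(m)-(1-1/k)m}{\sqrt m}=
\begin{cases}\dfrac{k-1}{k\sqrt{2\ell}}&\text{if }\ell<\binom{k+1}{2},\\[2mm] 0&\text{if }\ell\ge\binom{k+1}{2}.\end{cases}
\]
For instance, three classes can always favor five large graphs but not six, and four classes can favor nine but not ten. The statements include $k=2$ because the proofs do not distinguish it. What we put forward as new is the solution for $k\ge3$, with its threshold, and the trade-off between graphs of unequal sizes.

\medskip
\noindent\textbf{Related work.}
The closest work is that of K\"uhn and Osthus~\cite{KO}, who obtain \eqref{eqKO} from Chebyshev's inequality. We know of no published improvement for general graphs when $k\ge3$. For bounded-degree graphs, a result of Bollob\'as and Scott~\cite{BS04} gives a bounded loss. For two graphs and two classes, Patel~\cite{Pat} obtained a loss of half the maximum degree. Rautenbach and Szigeti (see~\cite{KO}) observed that two edge-disjoint $5$-cycles on five vertices cannot both be cut in half, so some lower bound on the sizes is necessary. A separate literature approximates the best simultaneous cut of a given instance~\cite{BKS,BK}, and like us it treats vertices of high degree separately.

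Several of our tools are classical. The simplex encoding is that of Frieze and Jerrum~\cite{FJ}. The convexity of the range of two quadratic forms goes back to Dines~\cite{Din}, the rotation proof of Lemma~\ref{lemTwo} is due to Sturm and Zhang~\cite{SZ}, and Lemma~\ref{lemRank} is the rank bound of Barvinok~\cite{Bar} and Pataki~\cite{Pataki}. Splitting off the large eigenvalues is standard in regularity arguments~\cite{FK}. The walk in Appendix~\ref{appWalk} is in the tradition of Beck and Fiala~\cite{BF} and Bansal~\cite{Ban}. We prove all of these ingredients in the form we need.

\section{The Simplex Model}\label{secModel}

Graphs are finite and simple, and classes may be empty. Fix $k\ge2$ and $\ell\ge1$, and let $d:=k-1$. Constants in $O(\cdot)$ depend only on $k$ and $\ell$, unless a subscript indicates more. For matrices, $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the Frobenius inner product and norm, $\|\cdot\|_\op$ is the operator norm, and $M_v$ is row $v$ of $M$.

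Choose $u_1,\dots,u_k\in\rr^d$ with $|u_a|^2=d$ and $\ip{u_a}{u_{a'}}=-1$ for $a\ne a'$. Then $\sum_a u_a=0$ and $\frac1k\sum_a u_au_a^T=I$. The convex hull of these points is
\[
\Delta=\{z\in\rr^d: \ip{z}{u_a}\ge-1\text{ for all }a\}.
\]
A $k$-partition assigns to each vertex $v$ a point $x_v\in\{u_1,\dots,u_k\}$. The \emph{surplus} of a graph $G$ with $m$ edges is the number of cut edges minus $(1-1/k)m$. Since $(1+\ip{x_v}{x_w})/k$ is $1$ if $x_v=x_w$ and $0$ otherwise, the surplus equals
\begin{equation}\label{eqSurplus}
\sur(G)=-\frac1k\sum_{vw\in E(G)}\ip{x_v}{x_w}.
\end{equation}

We will place a few vertices in class $1$ in advance, which creates linear terms. Accordingly, an \emph{instance} consists of a finite set $U$ and, for each party $i\in[\ell]$, a symmetric $U\times U$ matrix $A_i$ with zero diagonal and a vector $b_i\in\rr^U$. We require that the Gram matrix
\[
\Gamma_{ij}:=\ip{A_i}{A_j}+2\ip{b_i}{b_j}
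\]
has unit diagonal and nonnegative entries. The \emph{cost} of a $U\times d$ matrix $Z$ to party $i$ is
\[
P_i(Z):=\ip{Z}{A_iZ}+2\ip{b_iu_1^T}{Z}.
\]
We call $Z$ a \emph{partition} if all of its rows are corners of $\Delta$. Finally, let
\[
T:=\sum_i (A_i^2+b_ib_i^T),\qquad \tau:=\max_{v\in U} T_{vv}.
\]
Note that $\tr T\le\ell$. We call $\tau$ the \emph{influence} of the instance. It is small when no single vertex matters much to any party.

\begin{lemma}\label{lemMoments}
Let $X$ be a uniformly random partition, $M$ a $U\times U$ matrix, and $C$ a $U\times d$ matrix. Then
\begin{enumerate}
\item $\ee\ip{C}{X}^2=\|C\|^2$ and $\ee\|MX\|^2=d\|M\|^2$;
\item $\ip{X}{MX}$ has mean $d\tr M$ and variance at most $2d\|M\|^2$;
\item $\ee\sum_v|(MX)_v|^4\le3d^2\|M\|^2\max_v|M_v|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rows $x_v$ are independent, with mean zero and covariance $I$. This gives (1). For (2), write
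\[
\ip{X}{MX}=d\tr M+\sum_{v<w}(M_{vw}+M_{wv})\ip{x_v}{x_w}.
\]
The inner products are uncorrelated, with mean zero and variance $d$. For (3), expand $|\sum_wM_{vw}x_w|^4$. Terms in which some index occurs exactly once have mean zero, and the others contribute at most $3d^2|M_v|^4$.
\end{proof}

\section{Existence of Above-Average Partitions}\label{secExist}

We warm up with cut-and-choose for two quadratic costs. Think of a positive semidefinite matrix $Y=\sum_j y_jy_j^T$ as a lottery over the outcomes $y_j$. Lemma~\ref{lemRank} will replace the next lemma, but this case shows the mechanism most clearly.

\begin{lemma}[\cite{SZ}]\label{lemTwo}
Let $M_1,M_2$ be symmetric, and let $Y\succeq0$ satisfy $\ip{M_i}{Y}<0$ for $i=1,2$. Then some vector $y$ has $y^TM_iy<0$ for $i=1,2$.
\end{lemma}

\begin{proof}
Write $Y=\sum_{j=1}^s y_jy_j^T$. Party 1 cuts, aiming for $s$ pieces that each cost it $\mu:=\ip{M_1}{Y}/s$. If it is not done, some piece $y$ costs more than $\mu$ and some piece $y'$ costs less. Replacing them by $y\cos\phi+y'\sin\phi$ and $y'\cos\phi-y\sin\phi$ preserves $Y$. By the intermediate value theorem, the first of these costs exactly $\mu$ for some $\phi\in(0,\pi/2)$. After at most $s$ such steps, every piece costs $\mu<0$. Party 2 now chooses. Its costs sum to $\ip{M_2}{Y}<0$, so one of them is negative.
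\end{proof}

Our main result allows as many parties as the $k$ classes can accommodate.

\begin{theorem}\label{thmMain}
Let $\ell<\binom{k+1}{2}$ and $\varepsilon>0$. There is $m_0=m_0(k,\ell,\varepsilon)$ with the following property. Let $G_1,\dots,G_\ell$ be graphs on a common vertex set, where $G_i$ has $m_i\ge m_0$ edges, and let $\theta\in\rr^\ell_{\ge0}$ satisfy $\sum_i\theta_i^2\le1$. Then there is a $k$-partition in which, for every $i$,
\[
\sur(G_i)\ge(\theta_i-\varepsilon)\,\frac{k-1}{k}\sqrt{\frac{m_i}{2}}.
\]
\end{theorem}

The proof takes several lemmas, so we outline it first. We start from a random partition $X$. Its costs fluctuate on the same scale as the surplus we want, so they must be corrected. We split $\rr^U$ into the battleground, where $T$ is large, and the remainder, where every $A_i$ has small operator norm (Lemma~\ref{lemSplit}).

On the remainder, the costs respond almost linearly to a small gradient step. One such step cancels the fluctuations and collects every party's gain at once. On the battleground the costs are truly quadratic. There we erase $X$ altogether, find a lottery that satisfies everyone, and reduce it to a single outcome (Lemmas~\ref{lemRank} and~\ref{lemBattle}). An outcome has $d$ columns, so it can stand in for a lottery of rank $d$. This is where the threshold comes from.

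Erasing $X$ matters when $k\ge3$. It leaves a problem that is invariant under rotations of $\rr^d$, and the reduction needs this invariance. When the influence is small, all of these corrections move each row of $X$ only slightly (Lemma~\ref{lemNear}), so rounding back to a partition costs almost nothing (Lemma~\ref{lemRound}).

\begin{lemma}[\cite{Bar,Pataki}]\label{lemRank}
Let $\ell<\binom{k+1}{2}$, let $M_1,\dots,M_\ell$ be symmetric, and let $Y\succeq0$. Then some $Y'\succeq0$ of rank at most $d$ has $\ip{M_i}{Y'}=\ip{M_i}{Y}$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that $Y=WW^T$, where $W$ has $s\ge k$ independent columns. Symmetric $s\times s$ matrices form a space of dimension $\binom{s+1}{2}>\ell$, so some nonzero symmetric $S$ is orthogonal to every $W^TM_iW$. Scale $S$, by a negative factor if necessary, so that its least eigenvalue is $-1$. Then $W(I+S)W^T$ is positive semidefinite, has the same inner products with the $M_i$, and has smaller rank. Repeat.
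\end{proof}

The next lemma solves the problem on the battleground.

\begin{lemma}\label{lemBattle}
Let $\ell<\binom{k+1}{2}$, $r\ge0$ and $\alpha>0$. There is $K=K(k,\ell,r,\alpha)$ with the following property. Let $L_i$ be symmetric $r\times r$ matrices and let $c_i\in\rr^r$. Put $\Lambda_{ij}:=\ip{L_i}{L_j}+2\ip{c_i}{c_j}$, and suppose that $\Lambda_{ii}\le1$ for all $i$. Let $\gamma\in\rr^\ell$ satisfy $|\gamma|\le1$ and $\gamma^T\Lambda\gamma\le1$. Then some $r\times d$ matrix $h$ with $\|h\|\le K$ satisfies, for all $i$,
\begin{equation}\label{eqBattle}
\ip{h}{L_ih}+2\ip{c_iu_1^T}{h}-d\tr L_i<-d(\Lambda\gamma)_i+\alpha.
\end{equation}
\end{lemma}

\begin{proof}
The case $r=0$ is trivial, so let $r\ge1$. We first consider a single party, and claim that for every symmetric $L$ and every vector $c$,
\begin{equation}\label{eqSingle}
\inf_{y\in\rr^r}\big(y^TLy+2\ip{c}{y}\big)-\tr L\le-\sqrt{\|L\|^2+2|c|^2}.
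\end{equation}
Work in an eigenbasis of $L$, with eigenvalues $s_j$, and write $c(j)$ for the coordinates of $c$. The infimum is $-\infty$ unless every $s_j\ge0$ and $c(j)=0$ whenever $s_j=0$. In that case the left side is $-\sum_{s_j>0}(s_j+c(j)^2/s_j)$. The square of this sum is at least $\sum_j(s_j^2+2c(j)^2)$, which proves \eqref{eqSingle}.

Next we find a lottery. Let
\[
q_i(y):=y^TL_iy+2\ip{c_i}{y}-\tr L_i,\qquad \beta_i:=-(\Lambda\gamma)_i+\alpha/d.
\]
Suppose that the convex hull of $q(\rr^r)$ misses the open orthant $\{z:z_i<\beta_i\text{ for all }i\}$. By separation, some nonzero $\lambda\ge0$ has $\ip{\lambda}{q(y)}\ge\ip{\lambda}{\beta}$ for all $y$. By Cauchy--Schwarz,
\[
\ip{\lambda}{\beta}>-\lambda^T\Lambda\gamma\ge-\sqrt{\lambda^T\Lambda\lambda}.
\]
This contradicts \eqref{eqSingle} for $L=\sum_i\lambda_iL_i$ and $c=\sum_i\lambda_ic_i$. Hence some finitely supported random vector $y$ has $\ee q_i(y)<\beta_i$ for all $i$. Equivalently, $\ip{M_i}{Y}<0$, where
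\[
M_i:=\begin{pmatrix}-\tr L_i-\beta_i&c_i^T\\c_i&L_i\end{pmatrix},\qquad
Y:=\ee\begin{pmatrix}1\\y\end{pmatrix}\begin{pmatrix}1\\y\end{pmatrix}^{T}.
\]

Lemma~\ref{lemRank} gives an $(r+1)\times d$ matrix $W$ with $\ip{W}{M_iW}<0$ for all $i$. These inequalities are strict, so after a perturbation the first row of $W$ is nonzero. They survive scaling $W$ and multiplying it on the right by an orthogonal matrix, so we may take the first row to be $u_1^T$. Let $h$ consist of the other rows. Since $|u_1|^2=d$, the inequality $\ip{W}{M_iW}<0$ is exactly \eqref{eqBattle}.

Finally, the admissible data $(L_i,c_i,\gamma)$ form a compact set, and for each fixed $h$ the condition \eqref{eqBattle} is open. So finitely many matrices $h$ serve all admissible data, and we let $K$ be their largest norm.
\end{proof}

For the next four lemmas, fix an instance and a vector $\theta\ge0$ with $|\theta|\le1$. We first express the parties' claims in terms of $\Gamma$, and then locate the battleground.

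\begin{lemma}\label{lemGamma}
There is $\gamma\in\rr^\ell$ with $|\gamma|^2\le\gamma^T\Gamma\gamma\le1$ and $(\Gamma\gamma)_i\ge\theta_i$ for all $i$.
\end{lemma}

\begin{proof}
Since $\Gamma$ has unit diagonal and nonnegative entries, $\gamma^T\Gamma\gamma\ge|\gamma|^2$ for all $\gamma\ge0$. Thus $\frac12\gamma^T\Gamma\gamma-\ip{\theta}{\gamma}$ attains a minimum on the nonnegative orthant. At a minimizer, $\Gamma\gamma\ge\theta$ and
\[
\gamma^T\Gamma\gamma=\ip{\theta}{\gamma}\le|\gamma|\le\sqrt{\gamma^T\Gamma\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemSplit}
Let $\alpha\in(0,1)$ and $J:=\lceil2\ell/\alpha^2\rceil$. There is $\eta\in[2^{-J}\alpha,\alpha]$ with the following property. Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $T$ with eigenvalue above $\eta^2$, let $r$ be its rank, and let $\Pi^\perp:=I-\Pi$. Then $r\eta^2\le\alpha^2$, and for all $i$ and $v$,
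\[
\|A_i\Pi^\perp\|_\op\le\eta,\qquad|\Pi^\perp b_i|\le\eta,\qquad\|\Pi^\perp A_i\Pi\|\le\alpha,\qquad\Pi_{vv}\le\tau/\eta^2.
\]
\end{lemma}

\begin{proof}
For $0\le j<J$, let $\eta_j:=2^{-j}\alpha$ and let $r_j$ be the corresponding rank. An eigenvalue $\mu$ of $T$ contributes at most $\frac43\mu$ to $\sum_jr_j\eta_j^2$. This sum is therefore at most $\frac43\ell$, and some $\eta=\eta_j$ has $r\eta^2\le\alpha^2$.

For $y$ in the range of $\Pi^\perp$ we have $|A_iy|^2+\ip{b_i}{y}^2\le y^TTy\le\eta^2|y|^2$, which gives the first two bounds. The third holds because $\Pi^\perp A_i\Pi$ has rank at most $r$ and operator norm at most $\eta$. The last holds because $\Pi\preceq T/\eta^2$.
\end{proof}

We now combine the battleground with the remainder.

\begin{lemma}\label{lemNear}
Let $\ell<\binom{k+1}{2}$ and $\alpha\in(0,1)$. There are a partition $X$ and a real $U\times d$ matrix $Z$ such that, for all $i$ and $v$,
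\begin{enumerate}
\item $P_i(Z)\le-d\theta_i+O(\alpha^{1/3})$;
\item $|Z_v-X_v|=O_\alpha(\tau^{1/4})$;
\item $\|A_iZ\|$, $|\ip{Z}{A_iZ}|$ and $|\ip{b_iu_1^T}{Z}|$ are $O_\alpha(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\gamma$ from Lemma~\ref{lemGamma} and $\eta,\Pi,r$ from Lemma~\ref{lemSplit}. Both $1/\eta$ and $r$ are $O_\alpha(1)$.

\emph{The battleground.} Let $L_i:=\Pi A_i\Pi$ and $c_i:=\Pi b_i$, and define $\Lambda$ as in Lemma~\ref{lemBattle}. Since $\Lambda$ is the Gram matrix of orthogonal projections of the pairs $(A_i,b_i)$, we have $\Lambda\preceq\Gamma$. Apply Lemma~\ref{lemBattle} within the range of $\Pi$. It gives a $U\times d$ matrix $h=\Pi h$ that satisfies \eqref{eqBattle}, with $\|h\|=O_\alpha(1)$.

\emph{The remainder.} The matrix $h$ may be large, so we discard the few directions in which it interacts with the remainder. Let
\[
B:=\sum_i\Pi^\perp A_ihh^TA_i\Pi^\perp,
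\]
a positive semidefinite matrix of rank at most $\ell d$. Let $\Pi'$ be the projection onto the span of its eigenvectors with eigenvalue above $\eta^2$. Then $R:=\Pi^\perp-\Pi'$ is an orthogonal projection and $RBR\preceq\eta^2I$. Hence
\begin{equation}\label{eqCross}
\|RA_ih\|\le\sqrt d\,\eta,\qquad |Rb_i|\le\eta.
\end{equation}
Because $\Pi$ commutes with $T$, we have $B_{vv}\le\|h\|^2(\Pi^\perp T\Pi^\perp)_{vv}\le\|h\|^2\tau$. Together with $\Pi'\preceq B/\eta^2$, this gives
\begin{equation}\label{eqDiag}
(I-R)_{vv}=\Pi_{vv}+\Pi'_{vv}=O_\alpha(\tau).
\end{equation}

Let $N_i:=RA_iR$ and $\Omega_{ij}:=\ip{N_i}{N_j}$. Then $\|N_i\|\le1$ and $\|N_i\|_\op\le\eta\le\alpha$. The difference
\[
\Pi^\perp A_i\Pi^\perp-N_i=\Pi'A_i\Pi^\perp+RA_i\Pi'
\]
is a sum of two matrices of rank at most $\ell d$ and operator norm at most $\eta$. Its norm and its trace are therefore $O(\alpha)$. By Lemma~\ref{lemSplit}, the off-diagonal block $\Pi^\perp A_i\Pi$ and the vector $\Pi^\perp b_i$ have norm at most $\alpha$. Using $\tr A_i=0$, we conclude that
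\begin{equation}\label{eqAccount}
\Lambda_{ij}+\Omega_{ij}=\Gamma_{ij}+O(\alpha),\qquad \tr L_i+\tr N_i=O(\alpha).
\end{equation}

\emph{Choosing $X$.} Let $X$ be a uniformly random partition, and let $\xi_i:=\ip{X}{N_iX}-d\tr N_i$ be the fluctuation to be canceled. Put
\[
\rho:=\alpha^{1/3},\qquad t':=\frac1{2d}(\Omega+\rho^2I)^{-1}\xi,\qquad\text{so that}\qquad \xi-2d\,\Omega t'=2d\rho^2t'.
\]
If $\lambda$ is a unit eigenvector of $\Omega$ with eigenvalue $\mu$, then $\ee\ip{\lambda}{\xi}^2\le2d\mu$ by Lemma~\ref{lemMoments}. Since $\mu/(\mu+\rho^2)^2\le1/(4\rho^2)$, it follows that $\ee|t'|^2=O(\rho^{-2})$.

We claim that $X$ can be fixed so that the following bounds hold for all indices.
\begin{enumerate}
\item[(a)] $|t'|=O(1/\rho)$, and hence $|\xi-2d\,\Omega t'|=O(\rho)$.
\item[(b)] $\ip{X}{N_iN_jX}=d\,\Omega_{ij}+O(\alpha)$ and $\ip{X}{N_jN_iN_{j'}X}=O(\alpha)$.
\item[(c)] $\ip{C}{X}=O(\alpha)$ for $C\in\{RA_ih,\ N_jA_ih,\ Rb_iu_1^T,\ N_jb_iu_1^T\}$.
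\item[(d)] $\|A_iX\|=O(1)$. Moreover, for $M\in\{I-R,N_1,\dots,N_\ell\}$, we have $\|MX\|=O_\alpha(1)$ and $\sum_v|(MX)_v|^4=O_\alpha(\tau)$.
\end{enumerate}
There are $O(1)$ bounds here, so by Markov's inequality it suffices to check each one in mean square, or in mean for the last. We have just checked (a), and the rest follow from Lemma~\ref{lemMoments}. For (b), note that $\|N_iN_j\|$, $\|N_jN_iN_{j'}\|$ and $|\tr(N_jN_iN_{j'})|$ are all at most $\alpha$. For (c), use \eqref{eqCross} and $N_j=N_jR$. For (d), note that $\|I-R\|^2\le r+\ell d$. By \eqref{eqDiag}, the rows of $I-R$ have squared norm $O_\alpha(\tau)$. So do the rows of $N_j$, because
\[
|N_je_v|\le|A_je_v|+|(I-R)e_v|.
\]

\emph{The matrix $Z$.} Define
\[
t:=\gamma/2+t',\qquad Y:=\Big(R-\sum_jt_jN_j\Big)X,\qquad Z:=h+Y.
\]
Then $|t|=O(1/\rho)$ and $RY=Y$. Expanding, and using (a), (b) and $\alpha/\rho^2=\rho$, we get
\begin{align*}
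\ip{Y}{A_iY}&=\ip{X}{N_iX}-2\sum_jt_j\ip{X}{N_iN_jX}+\sum_{j,j'}t_jt_{j'}\ip{X}{N_jN_iN_{j'}X}\\
&=d\tr N_i+\xi_i-2d(\Omega t)_i+O(\rho)\\
&=d\tr N_i-d(\Omega\gamma)_i+O(\rho).
\end{align*}
By (c), both $\ip{A_ih}{Y}$ and $\ip{b_iu_1^T}{Y}$ are $O(\alpha/\rho)=O(\rho)$. Therefore
\begin{align*}
P_i(Z)&=\ip{h}{L_ih}+2\ip{c_iu_1^T}{h}+d\tr N_i-d(\Omega\gamma)_i+O(\rho)\\
&\le d(\tr L_i+\tr N_i)-d\big((\Lambda+\Omega)\gamma\big)_i+O(\rho)&&\text{(by \eqref{eqBattle})}\\
&=-d(\Gamma\gamma)_i+O(\rho)&&\text{(by \eqref{eqAccount})}\\
&\le-d\theta_i+O(\rho)&&\text{(by Lemma~\ref{lemGamma}).}
\end{align*}
This proves (1). The same expansions show that $\ip{Z}{A_iZ}$ and $\ip{b_iu_1^T}{Z}$ are $O_\alpha(1)$.

Finally,
\[
Z-X=h-(I-R)X-\sum_jt_jN_jX.
\]
We have $|h_v|\le\sqrt{\Pi_{vv}}\,\|h\|=O_\alpha(\sqrt\tau)$ and $\tau\le\ell$, so (d) gives (2). It also gives $\|Z-X\|=O_\alpha(1)$. Hence $\|A_iZ\|\le\|A_iX\|+\|Z-X\|=O_\alpha(1)$, which completes (3).
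\end{proof}

\begin{lemma}\label{lemRound}
Let $\ell<\binom{k+1}{2}$ and $\delta>0$. If $\tau$ is small enough in terms of $k$, $\ell$ and $\delta$, then some partition $X'$ has $P_i(X')\le-d(\theta_i-\delta)$ for all $i$.
\end{lemma}

\begin{proof}
Fix $\alpha$ so that the error in Lemma~\ref{lemNear}(1) is at most $d\delta/2$, and take $X$ and $Z$ from that lemma. Let $\kappa:=\max_v|Z_v-X_v|=O_\alpha(\tau^{1/4})$. Since $\ip{Z_v}{u_a}\ge-1-\sqrt d\,\kappa$ for all $v$ and $a$, every row of
\[
Z':=Z/(1+\sqrt d\,\kappa)
\]
lies in $\Delta$. By Lemma~\ref{lemNear}(3), $P_i(Z')=P_i(Z)+O_\alpha(\kappa)$.

Choose the rows of $X'$ independently among the corners of $\Delta$, with $\ee X'=Z'$, and let $D:=X'-Z'$. Each $Z'_v$ is within $O(\kappa)$ of a corner, so $\ee|D_v|^2=d-|Z'_v|^2=O(\kappa)$. Now
\[
P_i(X')-P_i(Z')=2\ip{A_iZ'+b_iu_1^T}{D}+\ip{D}{A_iD}.
\]
The rows of $D$ are independent with mean zero, and $A_i$ has zero diagonal. So the first term has second moment $O(\kappa)\|A_iZ'+b_iu_1^T\|^2=O_\alpha(\kappa)$, and the second has second moment $O(\kappa^2)$. By Markov's inequality, some outcome has $P_i(X')\le P_i(Z)+O_\alpha(\sqrt\kappa)$ for all $i$. For small $\tau$, this error is at most $d\delta/2$.
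\end{proof}

It remains to turn graphs into an instance of small influence.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
We may assume that $\varepsilon<1$. Let $\delta:=\varepsilon/(2\sqrt\ell)$ and $\theta_i':=(1-\varepsilon/2)\theta_i+\delta$. Then $|\theta'|\le1$ and $\theta_i'-\delta\ge\max\{0,\theta_i-\varepsilon/2\}$.

Let $m:=\min_im_i$. Let $H$ be the set of vertices that have degree above $m_im^{-1/5}$ in $G_i$ for some $i$, so that $|H|\le2\ell m^{1/5}$. Put all of $H$ in class $1$, and let $U$ be the set of other vertices. Let $A_i'$ be the adjacency matrix of $G_i[U]$, and let $b_i'(v)$ be the number of $G_i$-neighbors of $v$ in $H$. Since the entries of $b_i'$ are integers,
\[
\sigma_i^2:=\|A_i'\|^2+2|b_i'|^2\ge2m_i-|H|^2.
\]
Set $A_i:=A_i'/\sigma_i$ and $b_i:=b_i'/\sigma_i$. All entries are nonnegative, so this is an instance. Its influence satisfies
\[
\tau\le\sum_i\frac{m_im^{-1/5}+|H|^2}{2m_i-|H|^2}=O(m^{-1/5}).
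\]

For large $m$, Lemma~\ref{lemRound} gives a partition $X'$ of $U$ with $P_i(X')\le-d(\theta_i'-\delta)$ for all $i$. By \eqref{eqSurplus},
\[
\sur(G_i)=-\frac{\sigma_iP_i(X')+2d\,|E(G_i[H])|}{2k}\ge\frac d{2k}\Big((\theta_i'-\delta)\sqrt{2m_i-|H|^2}-|H|^2\Big).
\]
As $|H|^2=O(m^{2/5})$, the right side is at least $(\theta_i-\varepsilon)\frac dk\sqrt{m_i/2}$ once $m$ is large.
\end{proof}

\section{Partitions Beyond the Threshold}\label{secBeyond}

The two hypotheses of Theorem~\ref{thmMain} came from Cauchy--Schwarz and from a dimension count, so one might suspect that they are artifacts of the proof. We now show that both are necessary, and then ask what survives without them.

\subsection{When Parties Ask for Too Much}

\begin{lemma}\label{lemClique}
For all $m_1,\dots,m_\ell$ with sum $M$, there are graphs with $m_1,\dots,m_\ell$ edges such that every $k$-partition has
\[
\sum_i\sur(G_i)\le\frac{k-1}{k}\sqrt{\frac M2}+O(M^{1/4}).
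\]
\end{lemma}

\begin{proof}
We use the standard example from~\cite{BS02}. By \eqref{eqSurplus},
\[
\sur(K_n)=\frac{dn-|\sum_vx_v|^2}{2k}\le\frac{dn}{2k}.
\]
Take the largest clique with at most $M$ edges. It has at most $\sqrt{2M}+1$ vertices and leaves $O(\sqrt M)$ edges unused. Spend these on a second, disjoint clique, as large as possible. It has $O(M^{1/4})$ vertices and leaves $O(M^{1/4})$ edges, which we place as a matching. Now deal the $M$ edges out to the parties in any way. The surpluses add up to that of the whole graph.
\end{proof}

Suppose that $|\theta|>1$, and take $m_i=\theta_i^2n+o(n)$, with $n$ and every $m_i$ tending to infinity. The conclusion of Theorem~\ref{thmMain} would give a total surplus of at least $(|\theta|-O(\varepsilon)-o(1))\frac{k-1}k\sqrt{M/2}$. For small $\varepsilon$ this contradicts Lemma~\ref{lemClique}. So below the threshold, the nonnegative vectors $\theta$ that can be guaranteed are exactly those in the unit ball.

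\subsection{When There Are Too Many Parties}

\begin{theorem}\label{thmObtuse}
Let $\ell\ge\binom{k+1}{2}$. For every $m$, there are $\ell$ graphs with $m$ edges each such that every $k$-partition has $\min_i\sur(G_i)\le O(m^{1/4})$. If $m$ is a perfect square, the bound can be replaced by $0$.
\end{theorem}

\begin{proof}
Take disjoint blocks $B_1,\dots,B_{k+1}$ of size $\lfloor\sqrt m\rfloor$. For each pair $j<j'$, give one party the complete bipartite graph between $B_j$ and $B_{j'}$. Any further parties get copies of these graphs. Put $S_j:=\sum_{v\in B_j}x_v$. By \eqref{eqSurplus}, the party of the pair $j,j'$ has surplus $-\ip{S_j}{S_{j'}}/k$.

These surpluses cannot all be positive. Indeed, the $d+2$ vectors $S_j\in\rr^d$ are affinely dependent, so there is a nonzero vector $\nu$ with $\sum_j\nu_j=0$ and $\sum_j\nu_jS_j=0$. If all the inner products were negative, we would have
\[
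\Big|\sum_{\nu_j>0}\nu_jS_j\Big|^2=\sum_{\nu_j>0>\nu_{j'}}\nu_j|\nu_{j'}|\ip{S_j}{S_{j'}}<0.
\]
This settles square $m$. In general, each graph is missing at most $2\sqrt m$ edges. We supply them on new vertices using Lemma~\ref{lemClique} for one graph, which adds $O(m^{1/4})$ to the surplus.
\end{proof}

Although the gain disappears, the loss in \eqref{eqKO} does not return.

\begin{theorem}\label{thmAny}
For all $k$ and $\ell$, any $\ell$ graphs on a common vertex set with at most $m$ edges each, where $m\ge2$, have a $k$-partition with $\sur(G_i)\ge-O(m^{1/4}\sqrt{\log m})$ for all $i$.
\end{theorem}

The proof rounds the uniform lottery gradually, without letting any party's expected surplus drop. A \emph{fractional partition} assigns to each vertex a point $z_v\in\Delta$, and $v$ is \emph{undecided} if $z_v$ is not a corner. Write $\mathcal N_i(v)$ for the neighborhood of $v$ in $G_i$, and let
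\[
Q_i:=\sum_{vw\in E(G_i)}\ip{z_v}{z_w},\qquad\varphi_i(v):=\sum_{w\in\mathcal N_i(v)}z_w.
\]
After discarding vertices that are isolated in every graph, we may assume that the vertex set $V$ has at most $2\ell m$ elements. The following lemma is proved in Appendix~\ref{appWalk}.

\begin{lemma}\label{lemWalk}
Let $S,F\subseteq V$ with $|F|\le q$. Any fractional partition can be modified, on $S$ only, so that
\begin{enumerate}
\item at most $O_q(1)$ vertices of $S$ are undecided;
\item no $Q_i$ increases;
\item $\varphi_i(v)$ is unchanged for all $i$ and all $v\in F$;
\item every $\varphi_i(v)$ changes by $O_q\big(\sqrt{(|\mathcal N_i(v)\cap S|+\log m)\log m}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmAny}]
Start from $z\equiv0$, where all $Q_i$ and $\varphi_i(v)$ vanish. Let $H$ be the set of vertices with degree above $\sqrt m$ in some graph, so that $|H|\le2\ell\sqrt m$. Apply Lemma~\ref{lemWalk} with $S=H$ and $F=\emptyset$, leaving a set $F_1\subseteq H$ of $O(1)$ undecided vertices. Apply it again with $S=V\setminus H$ and $F=F_1$, leaving a set $F_2\subseteq V\setminus H$ of $O(1)$ undecided vertices. At this point every $Q_i\le0$.

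For $v\in F_1$, the vector $\varphi_i(v)$ changed only in the first application, where $|S|=O(\sqrt m)$. Each $v\in F_2$ has degree at most $\sqrt m$ in every graph. In both cases $|\varphi_i(v)|=O(m^{1/4}\sqrt{\log m})$. Moving the $O(1)$ vertices of $F_1\cup F_2$ to arbitrary corners therefore raises each $Q_i$ by $O(m^{1/4}\sqrt{\log m})$. The theorem follows from \eqref{eqSurplus}.
\end{proof}

We can now answer the question from the introduction.

\begin{corollary}
For all fixed $k\ge2$ and $\ell\ge1$,
\[
f_{k,\ell}(m)=\Big(1-\frac1k\Big)m+
\begin{cases}\Big(\dfrac{k-1}{k}+o(1)\Big)\sqrt{\dfrac m{2\ell}}&\text{if }\ell<\binom{k+1}{2},\\[3mm]
O\big(m^{1/4}\sqrt{\log m}\big)&\text{if }\ell\ge\binom{k+1}{2}.\end{cases}
\]
\end{corollary}

\begin{proof}
In the first case, combine Theorem~\ref{thmMain} for $\theta_i=1/\sqrt\ell$ with Lemma~\ref{lemClique} for $M=\ell m$. In the second, combine Theorems~\ref{thmObtuse} and~\ref{thmAny}.
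\end{proof}

\section{Discussion}

Below the threshold, disagreement between the parties costs no more than scarcity does. The worst case is asymptotically the one in which they split the edges of a single clique. At the threshold a geometric obstruction appears, since $\rr^{k-1}$ has no room for $k+1$ pairwise obtuse vectors. The battleground argument shows that, at the scale $\sqrt m$, nothing goes wrong earlier.

Our results are asymptotic, and we have not determined $f_{k,\ell}(m)$ exactly. The $o(1)$ in the corollary relies on compactness and on a pigeonhole argument over scales, so we give no useful rate. It would be interesting to know whether the error below the threshold is $O(m^{1/4})$, as it is for a single graph.

Hypergraphs are a natural next step. In the arXiv version of~\cite{KO}, K\"uhn and Osthus conjecture that any $\ell$ $k$-uniform hypergraphs have a $k$-partition in which an asymptotic $k!/k^k$ fraction of the edges of each meets every class. For $k\ge3$, the pattern in Theorem~\ref{thmObtuse} shows that this needs a restriction. Fix $k+1$ vertices, and give each pair of them a large hypergraph whose edges all contain that pair. Some pair shares a class, and its hypergraph gets nothing. This observation is simple enough that it may well be known. We do not know whether the conjecture holds for two hypergraphs, which is the setting closest to the two-party theorem of~\cite{BPT}.

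\appendix
\section{Proof of Lemma~\ref{lemWalk}}\label{appWalk}

Write $z_v=\sum_ap_{va}u_a$, where $p_v$ is a probability vector, and let $s:=\ell+\ell q+2$. Every undecided vertex has at least two positive coordinates. By the pigeonhole principle and Ramsey's theorem, there is $C=C(k,\ell,q)$ with the following property. If $S$ has more than $C$ undecided vertices, then there are classes $a\ne a'$ and a set $S_0\subseteq S$ of size $s$ such that
\begin{itemize}
\item $p_{va}>0$ and $p_{va'}>0$ for all $v\in S_0$, and
\item in each $G_i$, the set $S_0$ is either a clique or an independent set.
\end{itemize}
Choose a nonzero $y\in\rr^{S_0}$ that solves the following system of at most $s-1$ homogeneous equations:
\[
\sum_vy_v=0,\qquad\sum_vy_v\ip{\varphi_i(v)}{u_a-u_{a'}}=0\quad(i\in[\ell]),\qquad\sum_{v\in\mathcal N_i(w)\cap S_0}y_v=0\quad(i\in[\ell],\ w\in F).
\]
For each $v\in S_0$, add $ty_v$ to $p_{va}$ and subtract it from $p_{va'}$. This preserves $\varphi_i(w)$ for $w\in F$. It changes $Q_i$ by
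\[
t^2|u_a-u_{a'}|^2\sum_{vw\in E(G_i[S_0])}y_vy_w.
\]
The sum is $0$ if $S_0$ is independent in $G_i$, and $-|y|^2/2$ if it is a clique. So no $Q_i$ increases.

The feasible values of $t$ form a compact interval with $0$ in its interior. Choose one of its endpoints at random, with $\ee t=0$. Each such step makes a positive coordinate zero, and zero coordinates never change. The process therefore stops within $k|S|$ steps, and every outcome satisfies (1)--(3).

For (4), fix a party $i$, a vertex $v$ and a class $a$, and let $\mathcal N:=\mathcal N_i(v)\cap S$. Define
\[
Y:=\sum_{w\in\mathcal N}p_{wa},\qquad W:=\sum_{w\in\mathcal N}p_{wa}^2.
\]
Let $|\lambda|\le1/(8s)$ and $\mu:=4s\lambda^2$, so that $2\mu\le|\lambda|$. We claim that $\exp(\lambda Y-\mu W)$ is a supermartingale. In one step, the numbers $p_{wa}$ with $w\in\mathcal N$ change by amounts $\delta_w\in[-1,1]$ of conditional mean zero, and at most $s$ of these are nonzero. The change $\zeta$ in the exponent thus satisfies
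\[
\ee\zeta=-\mu\,\ee\sum_w\delta_w^2,\qquad|\zeta|\le(|\lambda|+2\mu)\sum_w|\delta_w|\le2|\lambda|\sum_w|\delta_w|\le1.
\]
By Cauchy--Schwarz, $\zeta^2\le\mu\sum_w\delta_w^2$. Hence $\ee e^\zeta\le1+\ee\zeta+\ee\zeta^2\le1$, as claimed.

Since $0\le W\le|\mathcal N|$ throughout, we obtain
\[
\ee\exp\big(\lambda(Y_{\rm end}-Y_{\rm start})\big)\le\exp(4s\lambda^2|\mathcal N|).
\]
Take $\lambda=\pm\frac1{8s}\sqrt{\log m/(|\mathcal N|+\log m)}$. Markov's inequality gives, for any $C'>0$,
\[
\Pr\Big[|Y_{\rm end}-Y_{\rm start}|>C'\sqrt{(|\mathcal N|+\log m)\log m}\Big]\le2m^{(1-2C')/(16s)}.
\]
There are at most $2k\ell^2m$ triples $(i,v,a)$, and $m\ge2$. For $C'$ large enough in terms of $k$, $\ell$ and $q$, some outcome therefore avoids all of these events. The change in $\varphi_i(v)$ is the sum over $a$ of the corresponding change in $Y$ times $u_a$, so this outcome satisfies (4). \qed

\end{document}
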